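\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.22in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Unimodality of subgroup-counting polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of subgroups of order $p^k$ in a finite abelian $p$-group of type $\lambda$ is a polynomial in $p$ with nonnegative coefficients. For elementary abelian groups it is a Gaussian coefficient, which Sylvester proved to be unimodal, and a conjecture attributed to Butler's 1994 memoir predicts unimodality for every type. We show that the conjecture is false, and that it fails for almost all types. We also locate the failures. Unimodality always holds for $k\leq 2$, fails exactly on an explicit family for $k=3$, fails generically for $k=4$, and has finitely many exceptions for each $k\geq 5$. It holds for all groups of rank at most four, and fails for a positive proportion of the types of rank five. The method is a sign-change argument for first differences.
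\end{abstract}

\maketitle

\section{Introduction}

Many polynomials in enumerative combinatorics are sums of symmetric unimodal pieces with different centers, and it is usually hard to predict whether such a sum is unimodal. Here a polynomial $f=\sum_N f_Nq^N$ with nonnegative coefficients is called \emph{unimodal} if
\[
f_0\leq\cdots\leq f_{i}\geq f_{i+1}\geq\cdots
\]
for some $i$. The survey \cite{stanley} describes the standard techniques.

A classical family of this kind comes from group theory. Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition of $n$ with $r$ positive parts. For a prime $p$, the group $\bigoplus_i\mathbb{Z}/p^{\lambda_i}\mathbb{Z}$ is said to have \emph{type} $\lambda$ and \emph{rank} $r$. There is a polynomial $\alpha_\lambda(k)\in\mathbb{N}[q]$ whose value at $q=p$ is the number of subgroups of order $p^k$ in this group. For $\lambda=(1^n)$ it is the Gaussian coefficient $\qb{n}{k}$. We refer to \cite{butler-memoir,kirillov,toth} for background. The behavior of these polynomials as $k$ varies was studied by Butler.

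\begin{theorem}[\cite{butler}]
For $1\leq k\leq n/2$, the polynomial $\alpha_\lambda(k)-\alpha_\lambda(k-1)$ has nonnegative coefficients.
\end{theorem}

Our subject is the coefficient sequence of a single polynomial $\alpha_\lambda(k)$. Sylvester proved that Gaussian coefficients are symmetric and unimodal, and these two properties together are preserved by products \cite{stanley}. In view of the product formula \eqref{eq:types} below, this has the following known consequence.

\begin{theorem}[see \cite{butler-memoir,kumar}]\label{thm:types}
The polynomial that counts the subgroups of one prescribed type is symmetric and unimodal.
\end{theorem}

The next conjecture asserts that unimodality survives the summation over all types of a given order. We use the formulation of Anil Kumar \cite[Conjecture~1.8]{kumar}, who attributes it to Butler's memoir \cite{butler-memoir} and reports it as open for more than twenty-five years.

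\begin{conjecture}\label{conj}
The polynomial $\alpha_\lambda(k)$ is unimodal for all $\lambda$ and $k$.
\end{conjecture}

Our main result settles the conjecture in the negative.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for $n\leq 7$ and fails for $n=8$. The proportion of partitions $\lambda$ of $n$ for which $\alpha_\lambda(4)$ is not unimodal tends to $1$ as $n\to\infty$.
\end{theorem}

The smallest counterexample takes only a few lines to check (Example~\ref{ex:eight}). Most of our work goes into determining how much of the conjecture is true. We do this first for fixed $k$. Write $m_j$ for the number of parts of $\lambda$ that are at least $j$, so that $m_1$ is the rank.

\begin{theorem}\label{thm:order}
Let $\lambda$ be a partition.
\begin{enumerate}[\normalfont(i)]
\item The polynomial $\alpha_\lambda(k)$ is unimodal for $k\leq 2$.
\item The polynomial $\alpha_\lambda(3)$ fails to be unimodal if and only if $m_3\geq 1$, $m_2+m_3$ is even, and $m_1-2(m_2+m_3)\in\{7,9\}$.
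\item There is an absolute constant $C$ such that $\alpha_\lambda(4)$ is not unimodal whenever $3m_2$ is at distance greater than $C$ from every integer multiple of $m_1$.
\item For each $k\geq5$ there is a number $r_0(k)$ such that $\alpha_\lambda(k)$ is unimodal whenever $m_1\geq r_0(k)$.
\end{enumerate}
\end{theorem}

Since $\alpha_\lambda(k)$ depends only on $m_1,\dots,m_k$, part (iv) leaves finitely many non-unimodal polynomials for each $k\geq5$. When the rank is fixed instead, the threshold is between four and five.

\begin{theorem}\label{thm:rank}
Let $\lambda$ be a partition and put $w=\lambda_4+\lambda_5+\cdots$.
\begin{enumerate}[\normalfont(i)]
\item If the rank is at most four, then $\alpha_\lambda(k)$ is unimodal for every $k$.
\item If the rank is five and $\lambda_4,\lambda_5$ are even, then $\alpha_\lambda(k)$ is not unimodal for all $k$ of one parity in the range $3w\leq k\leq\lambda_3$.
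\item If $w$ is odd, then $\alpha_\lambda(k)$ is unimodal for $D\leq k\leq\lambda_3$, where $D$ depends only on $(\lambda_4,\lambda_5,\dots)$.
\end{enumerate}
\end{theorem}

The inequality $\lambda_3>3w$ cuts out a full-dimensional cone. Hence (ii) gives counterexamples for a positive proportion of the types of rank five, ordered by size.

The closest earlier work is that of Stanton \cite{stanton} on partitions contained in a Ferrers diagram. He showed that their generating function is unimodal for diagrams with at most three rows, but not for $(8,8,4,4)$ and for infinitely many other diagrams with four rows. Our examples come from a parity effect of the same kind, although the polynomials differ and we do not use his results. Explicit formulas for $\alpha_\lambda(k)$ in small rank appear in \cite{admasu-sehgal,toth}. The asymptotics of Gaussian coefficients for fixed $k$ are studied in \cite{stanley-zanello}.

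Part of the method resembles that of Ferroni, Panova, and Venturello \cite{fpv}, who proved that a symmetric polynomial inherits log-concavity from its $\gamma$-polynomial. They expand in symmetric polynomials, sort the resulting terms along parallel lines in the plane of indices, and show that signs change only once. What remains is a single total, which they control by an involution. A similar pattern appears for first differences in Proposition~\ref{prop:two}. There the differences split by parity into two sequences with one sign change each, and the total governs how far apart the two changes are. The other positive results are also proved by establishing a single sign change, using lattice-point counts or partial fractions. The summation by parts in \cite{fpv} is not needed.

\section{The set up}

We write $[a]=1+q+\cdots+q^{a-1}$, and $\chi(P)$ for the truth value of a statement $P$. For a polynomial $f$, put $\Delta f(N)=f_N-f_{N-1}$, which is the coefficient of $q^N$ in $(1-q)f$. A \emph{valley} of $f$ is a pair $N_0<N$ with
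\[
\Delta f(N_0)<0<\Delta f(N).
\]
Thus $f$ is unimodal exactly when it has no valley. If $f$ is symmetric and unimodal with center $c$, then $\Delta f(N)\geq0$ for $N\leq c$ and $\Delta f(N)\leq0$ for $N>c$. We abbreviate $\Delta\alpha_\lambda(k)(N)$ to $\Delta(N)$.

We set $\alpha_\lambda(k)=0$ unless $0\leq k\leq n$. Duality for finite abelian groups gives
\begin{equation}\label{eq:dual}
\alpha_\lambda(k)=\alpha_\lambda(n-k).
\end{equation}
The formula of Delsarte, Dyubyuk, and Yeh (see \cite[(1.16)]{kirillov}) states that
\begin{equation}\label{eq:types}
\alpha_\lambda(k)=\sum_\nu T_\nu,\qquad
T_\nu=\prod_{j\geq1}q^{\nu_{j+1}(m_j-\nu_j)}\qb{m_j-\nu_{j+1}}{\nu_j-\nu_{j+1}}.
\end{equation}
Here $\nu$ runs over the partitions of $k$ with $\nu_j\leq m_j$ for all $j$, and $T_\nu$ counts the subgroups whose type is conjugate to $\nu$. The center of $T_\nu$ is
\begin{equation}\label{eq:center}
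\frac12\sum_{j\geq1}(\nu_j+\nu_{j+1})(m_j-\nu_j).
\end{equation}

\begin{example}\label{ex:eight}
Take $\lambda=(2,1^6)$ and $k=4$. Only $\nu=(4)$ and $\nu=(3,1)$ occur, so
\begin{align*}
\alpha_\lambda(4)&=\qb74+q^4\qb62\\
&=1+q+2q^2+3q^3+5q^4+5q^5+7q^6+6q^7+7q^8\\
&\qquad+5q^9+4q^{10}+2q^{11}+2q^{12}.
\end{align*}
The coefficients $7,6,7$ show that this polynomial is not unimodal.
\end{example}

The following recurrence is a consequence of Stehling's \cite{stehling}; see also \cite{takegahara}. We include the short proof. Parts equal to zero are allowed in the next two lemmas.

\begin{lemma}\label{lem:rec}
Let $\lambda=(a,\mu)$ with $a\geq\mu_1$. Then
\[
\alpha_\lambda(k)-\alpha_\lambda(k-1)=q^k\alpha_\mu(k)-q^{n+1-k}\alpha_\mu(k-a-1).
\]
\end{lemma}

\begin{proof}
Let $H$ have type $\mu$, let $C$ be cyclic of order $p^{a+1}$, and let $Z\leq C$ have order $p$. The subgroups of $C\oplus H$ containing $Z$ correspond to the subgroups of a group of type $\lambda$. Every other subgroup meets $C$ trivially, so it is the graph of a homomorphism $K\to C$ with $K\leq H$. There are $|K|$ such homomorphisms for each $K$. Therefore
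\[
\alpha_{(a+1,\mu)}(k)=\alpha_\lambda(k-1)+q^k\alpha_\mu(k).
\]
Replace $k$ by $n+1-k$ and apply \eqref{eq:dual} to all three terms. This gives
\[
\alpha_{(a+1,\mu)}(k)=\alpha_\lambda(k)+q^{n+1-k}\alpha_\mu(k-a-1),
\]
and the lemma follows by comparison.
\end{proof}

\begin{lemma}\label{lem:small}
Let $b\geq c\geq d\geq0$ and $w=b+c+d$, and define
\[
Q=\{(u,v)\in\mathbb{Z}^2:\ 0\leq v\leq\min(u,d),\ \ u+v\leq c+d,\ \ 2u+v\leq w\}.
\]
\begin{enumerate}[\normalfont(i)]
\item For $0\leq j\leq c+d$ we have $\alpha_{(c,d)}(j)=[\min(j,d,c+d-j)+1]$.
\item For every $j$, the polynomial $\alpha_{(b,c,d)}(j)$ is the sum of $q^{u+v}$ over the points of $Q$ with $u\leq\min(j,w-j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\leq(c+d)/2$, Lemma~\ref{lem:rec} gives $\alpha_{(c,d)}(j)=[\min(j,d)+1]$. Now (i) follows from \eqref{eq:dual}.

For (ii), by \eqref{eq:dual} it suffices to show that for $0\leq u\leq w/2$ the difference
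\[
\alpha_{(b,c,d)}(u)-\alpha_{(b,c,d)}(u-1)=q^u\alpha_{(c,d)}(u)-q^{w+1-u}\alpha_{(c,d)}(u-b-1)
\]
equals $\sum_{v:(u,v)\in Q}q^{u+v}$. If $u\leq b$, the last term vanishes and the inequality $2u+v\leq w$ is redundant, so this is (i). If $u>b$, then (i) shows that the difference is
\[
(q^u+\cdots+q^{c+d})-(q^{w+1-u}+\cdots+q^{c+d})=q^u+\cdots+q^{w-u}.
\]
In this case $w-2u<c+d-u<d<u$, so $(u,v)\in Q$ exactly when $0\leq v\leq w-2u$.
\end{proof}

\section{The first half of the proof}

In this section we prove Theorem~\ref{thm:rank}. The symmetric polynomials in which we expand are the Gaussian coefficients $\qb{L+2}{2}$, of center $L$. The identity
\[
(1-q)\qb{L+2}{2}=\frac{1}{1-q^2}-\frac{q^{L+1}}{1-q}+\frac{q^{2L+3}}{1-q^2}
\]
shows that
\begin{equation}\label{eq:tent}
\Delta\qb{L+2}{2}(i)=\chi(i\text{ even})-\chi(i>L)\qquad(0\leq i\leq 2L).
\end{equation}

Let $\lambda=(\lambda_1,\lambda_2,\lambda_3,\mu)$ and $w=|\mu|$. Let $\mathcal P$ be the multiset in which a pair $(j,e)$ occurs as many times as the coefficient of $q^e$ in $\alpha_\mu(j)$. Denote by $E$ and $O$ the numbers of pairs in $\mathcal P$ with $j+e$ even and odd, respectively. We sort the pairs along the lines on which $2j+e$ is constant, and put
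\[
S(t)=\#\{(j,e)\in\mathcal P:2j+e<t\},\qquad D=\max_{(j,e)\in\mathcal P}(3j+e).
\]

\begin{proposition}\label{prop:two}
Suppose that $D\leq k\leq\lambda_3$. Then $\Delta(N)\geq0$ for $N\leq k$, and $\Delta(N)\leq0$ for $N>2k$. For $1\leq t\leq k$,
\[
\Delta(k+t)=\begin{cases}E-S(t)&\text{if $k+t$ is even},\\ O-S(t)&\text{if $k+t$ is odd}.\end{cases}
\]
\end{proposition}

\begin{proof}
Three applications of Lemma~\ref{lem:rec} give
\[
\sum_i\alpha_\lambda(i)x^i\equiv\frac{\sum_j\alpha_\mu(j)(q^3x)^j}{(1-x)(1-qx)(1-q^2x)}\pmod{x^{\lambda_3+1}}.
\]
By the $q$-binomial theorem,
\[
\alpha_\lambda(k)=\sum_{(j,e)\in\mathcal P}q^{3j+e}\qb{k-j+2}{2}.
\]
The summand indexed by $(j,e)$ has center $k+2j+e$, which lies in $[k,2k]$. This proves the first two assertions. If $1\leq t\leq k$, then $i=k+t-3j-e$ lies in $[0,2(k-j)]$. By \eqref{eq:tent}, the summand contributes
\[
\chi(j+e\equiv k+t\ (\mathrm{mod}\ 2))-\chi(2j+e<t)
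\]
to $\Delta(k+t)$. Summing over $\mathcal P$ gives the formula.
\end{proof}

Since $S$ is weakly increasing, the differences of each parity change sign at most once. Their relative position is governed by the total $E-O$, which is the value of $\sum_j\alpha_\mu(j)x^j$ at $x=q=-1$.

\begin{example}
For $\mu=(2,2)$ we have $E=6$, $O=3$ and $D=12$. The values of $2j+e$ on $\mathcal P$ are $0,2,3,4,5,6,6,7,8$. For even $k$ with $12\leq k\leq\lambda_3$, the differences $\Delta(k+1),\dots,\Delta(k+8)$ are therefore
\[
2,\ 5,\ 1,\ 3,\ -1,\ 1,\ -4,\ -2.
\]
Each of the two interleaved sequences decreases, but the fifth and sixth terms form a valley.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:rank}\,(iii)]
By \eqref{eq:dual}, the map $(j,e)\mapsto(w-j,e)$ is an involution of $\mathcal P$. When $w$ is odd it changes the parity of $j+e$, so $E=O$. Proposition~\ref{prop:two} now shows that $\Delta(N)$ is weakly decreasing for $k<N\leq2k$, and that there is no valley.
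\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}\,(ii)]
Write $\lambda_5=2f$ with $f\geq1$. By Lemma~\ref{lem:small}(i), the multiset $\mathcal P$ consists of one \emph{row} $\{(j,e):e\leq j\leq w-e\}$ for each $0\leq e\leq2f$. In particular $D=3w$. Since $w$ is even, row $e$ contributes $w/2-e$ to $O$ and one more than that to $E$. Hence $E=O+2f+1$.

Let $t$ be the least integer with $S(t)>O$, so that $t\geq1$. Each row has at most one point with $2j+e\in\{t-1,t\}$. It follows that
\[
S(t+1)\leq S(t-1)+2f+1\leq E.
\]
Suppose that $S(t+1)=E$. Then $S(t-1)=O$ and every row has such a point. In row $e$ this point has $j=\lfloor(t-e)/2\rfloor$, and it is preceded by $j-e$ points. With $y=t-w$ we obtain
\[
0=S(t-1)-O=\sum_{e=0}^{2f}\Big\lfloor\frac{y-e}{2}\Big\rfloor=f(y-f-1)+\Big\lfloor\frac y2\Big\rfloor.
\]
The right side is positive for $y\geq f+1$ and negative for $y\leq f$, a contradiction. Thus
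\[
O<S(t)\leq S(t+1)<E.
\]
As $2j+e\leq 2w$ on $\mathcal P$, the last inequality forces $t+1\leq2w$. If $3w\leq k\leq\lambda_3$ and $k+t$ is odd, then Proposition~\ref{prop:two} gives $\Delta(k+t)<0<\Delta(k+t+1)$.
\end{proof}

\subsection*{The proof of Theorem~\ref{thm:rank}\,(i) via lattice points}

In rank four we shall see that the parity effect changes a difference by at most one, which is too little to create a valley.

Let $\lambda=(a,b,c,d)$, with zeros allowed. In this subsection we put $\mu=(b,c,d)$ and $w=b+c+d$, and take $Q$ as in Lemma~\ref{lem:small}. By \eqref{eq:dual} we may assume that $k\leq n/2$. Set $h=k-a-1$, so that $2h<w-a\leq c+d$. Summing Lemma~\ref{lem:rec} gives
\[
\alpha_\lambda(k)=\sum_{j\leq k}q^j\alpha_\mu(j)-\sum_{i\leq h}q^{w-i}\alpha_\mu(i).
\]
Insert Lemma~\ref{lem:small}(ii). A point $(u,v)\in Q$ occurs in the first sum for $u\leq j\leq\min(k,w-u)$, and in the second for $u\leq i\leq h$. Summing the geometric progressions, we get
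\begin{equation}\label{eq:four}
\begin{split}
(1-q)\alpha_\lambda(k)={}&\sum_{(u,v)\in Q,\ u\leq k}\big(q^{2u+v}-q^{\min(k+u,w)+v+1}\big)\\
&-\sum_{(u,v)\in Q,\ u\leq h}\big(q^{n-k+u+v+1}-q^{w+v+1}\big).
\end{split}
\end{equation}

\begin{claim}\label{claim:high}
We have $\Delta(N)\leq0$ for $N>w$.
\end{claim}

\begin{proof}
Write $N=w+1+s$. Since $2u+v\leq w$ on $Q$, the only positive terms of degree $N$ in \eqref{eq:four} come from points $(u,s)$ with $s\leq u\leq h$. We may thus assume that $s\leq\min(d,h)$, and there are at most $T=k-a-s$ such terms. It suffices to find $T$ points of $Q$ with $u\leq k$ and $\min(k+u,w)+v=w+s$. Put
\[
g=w-k,\qquad z=2k-w-s,\qquad I=\min\big(d-s,\lfloor(g-s)/2\rfloor\big).
\]
We have $g\geq k-a>s$, so $I\geq0$. Consider the points
\begin{align*}
&(g-i,\,s+i)&&\text{for }\max(0,-z)\leq i\leq I,\\
&(g+i,\,s)&&\text{for }1\leq i\leq\min(\lfloor z/2\rfloor,T).
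\end{align*}
They all satisfy $\min(k+u,w)+v=w+s$ and $0\leq v\leq\min(u,d)$. They also satisfy $u\leq g+z\leq k$ and $u+v\leq g+s+T=w-a\leq c+d$. Finally, $2u+v$ equals $w-z-i$ in the first family and $w-z+2i$ in the second, so it is at most $w$. Hence all these points qualify.

To count them, note that $z=2T+2a-w+s$ and $g-s=w-a-T-2s$, and that $w\leq2a+d\leq3a$. Suppose first that $z<0$. According to the value of $I$, we have
\[
I+z+1=2T+(2a+d-w)+1\qquad\text{or}\qquad I+z+1\geq\tfrac12(3T+3a-w+1).
\]
Both quantities exceed $T$, so the first family is large enough.

If $z\geq0$, it is enough to show that $I+1+\lfloor z/2\rfloor\geq T$. The left side is at least $I+(z+1)/2$. According to the value of $I$, this is at least
\[
T+\tfrac12(2a+d-w)+\tfrac12(d-s+1)\qquad\text{or}\qquad\tfrac12(T+a-s).
\]
The first number exceeds $T$. The second is at least $T$, because $k\leq n/2\leq2a$.
\end{proof}

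For $N\leq w$, equation \eqref{eq:four} reads $\Delta(N)=A(N)-B(N)-C(N)$, where
\begin{align*}
A(N)&=\#\{(u,v)\in Q:\ u\leq k,\ 2u+v=N\},\\
B(N)&=\#\{(u,v)\in Q:\ u\leq k,\ u+v=N-1-k\},\\
C(N)&=\#\{(u,v)\in Q:\ u+v=N-1-(n-k)\}.
\end{align*}
In the last line $u+v\leq h$ holds automatically, so the only effective constraints are $0\leq v\leq\min(u,d)$. Put $\beta(t)=\min(d,\lfloor t/2\rfloor)+1$ for $t\geq0$, and $\beta(t)=0$ for $t<0$. Then $C(N)=\beta(N-1-n+k)$, which is weakly increasing. Eliminating $u$, we also see that $A(N)$ counts the integers $v\equiv N\pmod 2$ with
\begin{equation}\label{eq:A}
\max(0,N-2k)\leq v\leq\min\big(d,\ N/3,\ 2(c+d)-N\big).
\end{equation}

\begin{claim}\label{claim:mid}
If $N\leq w$ and $\Delta(N)>0$, then $N\leq2k$, and $B(N')=\beta(N'-1-k)$ for all $N'\leq N$.
\end{claim}

\begin{proof}
Some point $(u,v)$ is counted by $A(N)$, and hence $N-k\leq u+v\leq c+d$. So for $N'\leq N$ the constraint $u+v\leq c+d$ is redundant in $B(N')$. The constraint $2u+v\leq w$ is redundant too, since $u\leq k$ gives $2u+v<N'$. Therefore $B(N')$ counts the integers $v$ with
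\begin{equation}\label{eq:B}
\max(0,N'-1-2k)\leq v\leq\min\big(d,(N'-1-k)/2\big).
\end{equation}
Suppose that $N>2k$. The smallest $v$ counted by $A(N)$ is then $v_0=N-2k\geq1$. The largest, say $v_1$, is at most $\min(d,k)$. Every integer from $v_0-1$ to $(v_0+v_1)/2-1$ satisfies \eqref{eq:B} with $N'=N$. This gives $B(N)\geq(v_1-v_0)/2+1=A(N)$, contrary to $\Delta(N)>0$. So $N\leq2k$, and the lower bound in \eqref{eq:B} is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}\,(i)]
Suppose that $N_0<N$ is a valley. The two claims give $N\leq\min(w,2k)$. Since $B$ and $C$ vanish at arguments up to $k$, we have $N_0>k$. Moreover $B(N)<A(N)\leq d+1$, so Claim~\ref{claim:mid} yields
\[
B(N')=\lfloor(N'-1-k)/2\rfloor+1\qquad(k<N'\leq N).
\]
In this range the lower bound in \eqref{eq:A} is zero, and the upper bound grows by at most $1/3$ at each step. Hence $A(N'+2)\leq A(N')+1$. The map $v\mapsto v-1$, applied to the positive values of $v$, shows that $A(N'+1)\leq A(N')+1$ as well. Consequently
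\[
\Delta(N'+2)\leq\Delta(N')\qquad\text{and}\qquad\Delta(N'+1)\leq\Delta(N')+1
\]
whenever the arguments lie in $[N_0,N]$. It follows that $\Delta(N)\leq\Delta(N_0)+1\leq0$, a contradiction.
\end{proof}

\section{The second half of the proof}

We now fix $k$ and prove Theorems~\ref{thm:order} and~\ref{thm:main}. Write $m=m_1$. By Theorem~\ref{thm:rank}(i) we may assume that $m\geq5$. The largest term of \eqref{eq:types} will be $G=T_{(k)}=\qb mk$.

\begin{proof}[Proof of Theorem~\ref{thm:order}\,(i)]
We have $\alpha_\lambda(0)=1$ and $\alpha_\lambda(1)=[m]$. Next, $\alpha_\lambda(2)=\qb m2+q^{m-1}[m_2]$. Thus $\Delta(N)\geq0$ for $N\leq m-2$ and $\Delta(N)\leq0$ for $N\geq m$, which leaves no room for a valley.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}\,(ii)]
Put $M=m-3$ and $N^*=M+1+m_2+m_3$. By \eqref{eq:types},
\[
\alpha_\lambda(3)=G+q^{m-2}[m-1][m_2]+q^{m+m_2-2}[m_3].
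\]
Hence $\Delta=\Delta G+\varepsilon$, where
\[
\varepsilon(N)=\chi(M<N\leq M+1+m_2)-\chi(N=N^*)-\chi(2M+2<N\leq2M+2+m_2).
\]
The center of $G$ is $3M/2$. So $\Delta(N)\geq0$ for $N\leq M$, and $\Delta(N)\leq0$ for $N>2M+2$. Every valley therefore lies in the window $M<N\leq2M+2$.

The number of partitions of $N$ into parts $2$ and $3$ is $\lfloor N/2\rfloor-\lceil N/3\rceil+1$. Also,
\[
(1-q)G\equiv\frac{1}{(1-q^2)(1-q^3)}-\frac{q^{M+1}}{(1-q)(1-q^2)}\pmod{q^{2M+3}}.
\]
In the window we obtain
\[
\Delta G(N)=\begin{cases}(M+1)/2-\lceil N/3\rceil&\text{if $M$ is odd},\\ M/2+1-\lceil N/3\rceil-\chi(N\text{ odd})&\text{if $M$ is even}.\end{cases}
\]
Let $N_0<N$ lie in the window. Then $\Delta G(N)-\Delta G(N_0)\leq1$. Equality holds exactly when $M$ is even, $N=N_0+1$, and $N_0$ is odd and not divisible by $3$. Likewise $\varepsilon(N)-\varepsilon(N_0)\leq1$, with equality exactly when $m_3\geq1$ and $N_0=N^*$.

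The pair is a valley if and only if both equalities hold and $\Delta(N_0)=-1$. Given the equalities, the last condition says that $\lceil N^*/3\rceil=M/2$. So a valley exists if and only if $m_3\geq1$, $M$ is even, and $N^*$ is an odd element of $\{3M/2-2,\,3M/2-1\}$. Substituting the values of $M$ and $N^*$ gives the stated condition.
\end{proof}

For larger $k$ we need to estimate the remaining terms of \eqref{eq:types}. From now on, implied constants depend only on $k$. We write $\Delta^\ell f(N)$ for the coefficient of $q^N$ in $(1-q)^\ell f$.

\begin{lemma}\label{lem:poles}
Let $\ell\in\{1,2\}$ and $0\leq N\leq km$. Then $\Delta^\ell T_\nu(N)=O(m^{\omega-1})$, where $\omega=\max(\nu_1-\ell,\lfloor\nu_1/2\rfloor,1)$.
\end{lemma}

\begin{proof}
Expand the numerators of the Gaussian coefficients in $T_\nu$. This writes $(1-q)^\ell T_\nu$ as a sum of $2^{\nu_1}$ terms $\pm q^aR$ with $a\geq0$, where
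\[
R=(1-q)^\ell\prod_{j\geq1}\ \prod_{i=1}^{\nu_j-\nu_{j+1}}\frac1{1-q^i}.
\]
The function $R$ does not depend on $\lambda$, and all its poles are roots of unity. Their order is at most $\nu_1-\ell$ at $q=1$, and at most $\lfloor\nu_1/2\rfloor$ elsewhere. By partial fractions, the coefficient of $q^i$ in $R$ is $O((i+1)^{\omega-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}\,(iii)]
Taking $C$ large allows us to assume that $m$ is large. Put $M=m-4$, and let $\pi(N)$ be the number of partitions of $N$ into parts $2,3,4$. Its generating function has a triple pole at $1$, a double pole at $-1$, and simple poles elsewhere. Partial fractions give
\[
\pi(N)=\frac{N^2+9N+3(-1)^NN}{48}+O(1)\qquad(N\geq0).
\]
For $N\leq2M$, the product formula for $G$ gives $\Delta G(N)=\pi(N)-\sum_{j=1}^4\pi(N-M-j)$. Using also the symmetry of $G$, we find for $0\leq i\leq5$ that
\begin{equation}\label{eq:zigzag}
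\Delta G(2M+1+i)=-\Delta G(2M-i)=-\frac{2i+1+3(-1)^i}{24}\,m+O(1).
\end{equation}

Next, $(1-q)T_{(3,1)}=q^{L}(1-q^{m_2})\qb{L+2}{2}$ with $L=m-3$. By \eqref{eq:tent}, the coefficient of $q^j$ in $\qb{L+2}{2}$ is $\frac12\max(0,L-|j-L|)+O(1)$. Therefore
\[
\Delta T_{(3,1)}(2M+1+i)=\frac m2-\frac{m-m_2}{2}+O(1)=\frac{m_2}{2}+O(1).
\]
The other terms have $\nu_1\leq2$ and contribute $O(1)$ by Lemma~\ref{lem:poles}. Altogether, for $l\in\{0,1,2\}$,
\begin{align*}
\Delta(2M+1+2l)&=\tfrac16\big(3m_2-(l+1)m\big)+O(1),\\
\Delta(2M+2+2l)&=\tfrac16\big(3m_2-lm\big)+O(1).
\end{align*}
Since $0\leq m_2\leq m$, the hypothesis provides such an $l$ with $lm+C<3m_2<(l+1)m-C$. For large $C$, the two displayed differences form a valley.
\end{proof}

In \eqref{eq:zigzag} the oscillation is as large as the decrease from one step to the next. From $k=5$ on it is of lower order, and there is a single sign change again.

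\begin{proof}[Proof of Theorem~\ref{thm:order}\,(iv)]
Let
\[
B_k(x)=\frac1{(k-1)!}\sum_{j=0}^k(-1)^j\binom kj\max(0,x-j)^{k-1}
\]
be the density of a sum of $k$ independent uniform variables on $[0,1]$. It is symmetric about $k/2$ and satisfies $B_k'(x)=B_{k-1}(x)-B_{k-1}(x-1)$. By induction from $B_2$, the derivative $B_k'$ is positive on $(0,k/2)$ and negative on $(k/2,k)$. Moreover $B_k''(k/2)=2B_{k-1}'(k/2)<0$.

Let $\ell\in\{1,2\}$. Since $k\geq5$, we have $\lfloor k/2\rfloor\leq k-3$. So the pole at $1$ of the function $R$ attached to $\nu=(k)$ has larger order than all the others, and the coefficient of $q^i$ in $R$ is
\[
\frac{i^{k-\ell-1}}{k!\,(k-\ell-1)!}+O\big((i+1)^{k-\ell-2}\big).
\]
The numerator $\prod_{i=0}^{k-1}(1-q^{m-i})$ of $G$ has, for each $j$, exactly $\binom kj$ terms with sign $(-1)^j$ and exponent $jm+O(1)$. Every other $T_\nu$ has $\nu_1\leq k-1$, and so contributes $O(m^{k-\ell-2})$ by Lemma~\ref{lem:poles}. Thus, uniformly for $0\leq N\leq km$,
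\[
\Delta^\ell\alpha_\lambda(k)(N)=\frac{m^{k-\ell-1}}{k!}\Big(B_k^{(\ell)}(N/m)+O(1/m)\Big).
\]
Choose $0<\eta<1/2$ such that $B_k''<0$ on $[k/2-2\eta,k/2+2\eta]$. For large $m$, the function $\Delta(N)$ is then
\begin{itemize}
\item positive for $1/2\leq N/m\leq k/2-\eta$,
\item decreasing for $k/2-2\eta\leq N/m\leq k/2+2\eta$, and
\item negative for $k/2+\eta\leq N/m\leq k-1/2$.
\end{itemize}

It remains to treat the two ends. Every $T_\nu$ other than $G$ is divisible by $q^{m-k}$. Hence $\Delta(N)=\Delta G(N)\geq0$ for $N<m/2$, once $m$ is large. By \eqref{eq:center}, the center of each $T_\nu$ is at most $(2k-\nu_1)m/2\leq(k-1/2)m$. So Theorem~\ref{thm:types} gives $\Delta(N)\leq0$ for $N>(k-1/2)m$. There is therefore no valley.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\leq7$, then by \eqref{eq:dual} we may assume that $k\leq3$. The condition in Theorem~\ref{thm:order}(ii) forces $m_1\geq11$, so there is no counterexample. Example~\ref{ex:eight} gives one for $n=8$.

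Now let $\lambda$ be a uniformly random partition of $n$, and write $P(n)$ for the number of partitions of $n$. The difference $m_1-m_2$ counts the parts equal to $1$, so it is at least $s$ with probability $P(n-s)/P(n)$. We use the Hardy--Ramanujan formula $P(n)\sim e^{\pi\sqrt{2n/3}}/(4n\sqrt3)$ \cite{hardy-ramanujan}. It shows that this probability tends to $1$ for fixed $s$, and to $0$ for $s=\lfloor\sqrt{n\log n}\rfloor$. By a theorem of Erd\H{o}s and Lehner \cite{erdos-lehner}, the ratio $m_1/(\sqrt n\log n)$ tends in probability to $\sqrt6/(2\pi)$. Hence, with probability tending to $1$,
\[
C<m_1-m_2<m_1/6.
\]
In that event $5m_1/2<3m_2<3m_1-3C$, and Theorem~\ref{thm:order}(iii) applies.
\end{proof}

\begin{remark}
These results do not classify all pairs $(\lambda,k)$. We have not made $C$ or $r_0(k)$ explicit, and for $k\geq5$ and rank at least five we have only the partial information in Theorems~\ref{thm:order}(iv) and~\ref{thm:rank}. In particular, we do not know whether $r_0(k)$ can be chosen independently of $k$. If it can, then Conjecture~\ref{conj} is true as soon as $\min(k,n-k)\geq5$ and the rank exceeds an absolute constant.
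\end{remark}

\end{document}
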